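\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}

\title[Symmetric powers and $W_1$-exponential convergence]{Ricci curvature of symmetric powers and $W_1$-exponential convergence of Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheng, Li and Wu proved that a Markov process on a graph satisfies $W_1(P_t(x,\cdot),P_t(y,\cdot))\le e^{-\kappa t}d(x,y)$ exactly when some coupling generator contracts $d$ at rate $\kappa$. We extend this criterion from the prefactor $1$ to every prefactor $K$. On a finite graph with a length metric, the bound $Ke^{-\kappa t}d(x,y)$ holds if and only if, for each $\kappa'<\kappa$, some coupling generator of $N$ independent unlabelled particles contracts at rate $\kappa'$ a metric lying between the matching distance and $K$ times that distance. The same equivalence, stated in terms of Ricci curvature, holds for diffusions on compact manifolds. On infinite graphs we show that the best curvature of these particle systems equals the best exponential rate. For reversible processes this gives a variational formula for the spectral gap with no monotonicity assumption. Four counterexamples show that the restrictions in the first theorem cannot be removed.
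\end{abstract}

\maketitle

\section{Introduction}

\subsection{Graph, generator, exponential convergence}
Throughout, $G=(S,E)$ is a connected, locally finite graph with at least two and at most countably many vertices, and
$$
\LL f(x)=\sum_{y}J(x,y)\,(f(y)-f(x)),
$$
where the rate $J(x,y)\ge0$ is positive exactly when $x\sim y$. We suppose that the semigroup $(P_t)$ of the associated process $(X_t)$ is conservative and has an invariant probability measure $\mu$.

A \emph{cost} is a symmetric function $c\ge 0$ on $S^2$ which vanishes exactly on the diagonal. Its optimal transport cost is denoted by $T_c$, and by $W_d$ when $c=d$ is a metric. A \emph{length metric} is the shortest path metric for some positive symmetric edge lengths. This paper is about the estimate
\begin{equation}\label{EC}
W_d(P_t(x,\cdot),P_t(y,\cdot))\le Ke^{-\kappa t}d(x,y),\qquad t\ge0,\ x,y\in S,
\end{equation}
with $K\ge1$ and $\kappa>0$. When it holds with $K=1$, the Ricci curvature in the sense of Ollivier \cite{Oll} is at least $\kappa$, and we write $\Ric(\LL,d)\ge\kappa$.

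\subsection{The case $K=1$}
A \emph{coupling generator} $\LL^\pi$ of $\LL$ is a jump generator on $S^2$ under which each coordinate jumps with the rates $J$ and the diagonal is never left. Our starting point is the main result of Cheng, Li and Wu.

\begin{thmA}[{\cite[Theorem 2.1(b)]{CLW}}]
For a cost $c$ and a real number $\kappa$, one has $T_c(P_t(x,\cdot),P_t(y,\cdot))\le e^{-\kappa t}c(x,y)$ for all $t,x,y$ if and only if $\LL^\pi c\le-\kappa c$ for some coupling generator $\LL^\pi$.
\end{thmA}

Related infinitesimal criteria are due to Veysseire \cite{Vey} and to M\"unch and Wojciechowski \cite{MW}. All of them concern $K=1$.

For $K>1$ the usual method is to look for another metric on $S$ with positive curvature; see \cite{CW,Eb} and \cite[Sections 3--6]{CLW}. It reaches the spectral gap for birth-death processes, by Chen's variational formula \cite{Chen}, and for finite monotone chains in discrete time, by a theorem of Salez \cite{Sal}. In general it does not reach the true rate, because Markovian couplings can be inefficient (Burdzy and Kendall \cite{BK}), and even exponentially slower than the chain (Kumar and Ramesh \cite{KR}). The multi-step curvature of Paulin \cite{Pau} allows $K>1$, but it is a condition on the kernel at a later time and not on a coupling generator.

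\subsection{Symmetric powers}
Let $S_N$ be the set of configurations $\eta=\delta_{x_1}+\dots+\delta_{x_N}$ of $N$ unlabelled particles. Put $e_{xy}=\delta_y-\delta_x$. When the particles move independently according to $\LL$, the configuration has generator
$$
\LL_NF(\eta)=\sum_{x,y}\eta(x)J(x,y)\,[F(\eta+e_{xy})-F(\eta)]
$$
and semigroup $P^N_t$. This generator satisfies our standing assumptions on a graph with vertex set $S_N$, so Theorem A applies to it. A metric $d$ on $S$ induces the \emph{matching distance}
$$
d_N\Big(\sum_i\delta_{x_i},\sum_i\delta_{y_i}\Big)=\min_{\tau}\sum_i d(x_i,y_{\tau(i)}),
$$
where $\tau$ runs over permutations. By Kantorovich duality $d_N(\eta,\xi)=\|\eta-\xi\|$, where, for a signed measure $Z$ of total mass zero, $\|Z\|$ is the supremum of $\langle Z,f\rangle=\int f\,dZ$ over $1$-Lipschitz functions $f$.

\subsection{Objective of the paper}
We ask whether coupling generators characterize \eqref{EC} in the whole range $K\ge1$. On finite graphs they do, once $\LL$ is replaced by $\LL_N$, and both constants $K$ and $\kappa$ are recovered (Theorem \ref{main}).

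We next ask how much of the true rate is seen by curvature on an arbitrary graph. All of it is (Theorem \ref{infinite}). In particular every reversible $\LL$ has spectral gap
$$
\lambda_1=\sup\{\kappa:\ \Ric(\LL_N,D)\ge\kappa\text{ for some }N\text{ and some metric }D\},
$$
where $D$ runs over metrics bounded away from zero off the diagonal.

Finally we ask whether this depends on the discreteness of the space. The characterization of \eqref{EC} by the curvature of $\LL_N$, with the same constants, also holds for diffusions on compact manifolds (Theorem \ref{diffusion}).

\subsection{Organization of the paper}
Section 2 constructs the coupling generator and treats finite graphs. Section 3 combines the construction with Lyapunov functions to treat infinite graphs. Section 4 is devoted to diffusions. Section 5 disproves four natural strengthenings of Theorem \ref{main}.

\section{Coupling generators for an arbitrary prefactor}

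\subsection{The characterization}

\begin{thm}\label{main}
Let $S$ be finite, let $d$ be a length metric, and let $K\ge1$, $\kappa>0$. The following are equivalent.
\begin{enumerate}
\item[(a)] The estimate \eqref{EC} holds.
\item[(b)] For every $\kappa'\in(0,\kappa)$ there are $N\ge1$, a metric $D$ on $S_N$ and a coupling generator $\LL_N^\pi$ of $\LL_N$ such that
$$
d_N\le D\le Kd_N,\qquad \LL_N^\pi D\le-\kappa' D.
$$
\end{enumerate}
\end{thm}

For $K=1$ one can take $N=1$ and $D=d$, which is Theorem A for the cost $d$.

\begin{rmk}
The following picture motivates the proof. Suppose that two configurations differ by one edge dipole $e=e_{xy}$. By letting their common particles at $x$ jump separately, one can play a fast fair game which turns the difference into $Re$ with probability $1/R$, and into $0$ otherwise. The expected distance does not change. For large $R$ the dipoles obey a law of large numbers, so the expected distance at time $t$ is close to $\|eP_t\|=W_d(P_t(x,\cdot),P_t(y,\cdot))$. This is the splitting and Russian roulette of Monte Carlo simulation \cite{KH}. We also borrow concave modifications of distances \cite{CW,Eb}, additive Lyapunov weights \cite{HM} and path coupling \cite{BD}.
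\end{rmk}

\subsection{Coupling of generators}
In this subsection and the next, $S$ may be infinite, and $\|\cdot\|$ comes from a length metric $d$. Let $\Lambda$ be the set of finitely supported $Z:S\to\zz$ with sum zero.

In the \emph{basic coupling} at $(\eta,\xi)\in S_N^2$, the particles of $\eta\wedge\xi$ jump simultaneously in the two systems, and all other particles jump independently. On a function $\Phi$ of $Z=\eta-\xi\in\Lambda$ it acts by
\begin{align*}
\GG\Phi(Z)=\sum_{x,y}J(x,y)\big\{&Z^+(x)[\Phi(Z+e_{xy})-\Phi(Z)]\\
&+Z^-(x)[\Phi(Z-e_{xy})-\Phi(Z)]\big\}.
\end{align*}
If $(\eta\wedge\xi)(x)\ge k$ and $y\sim x$, we may \emph{release} $k$ common particles along $(x,y)$. This means that we subtract $kJ(x,y)$ from the rate of the simultaneous jump $x\to y$, and add $kJ(x,y)$ to the rate of that jump in each system alone. The result is again a coupling, and it acts on $\Phi$ by
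\begin{equation}\label{release}
\begin{gathered}
\GG\Phi(Z)+kJ(x,y)\,\partial^2_{xy}\Phi(Z),\\
\partial^2_{xy}\Phi(Z):=\Phi(Z+e_{xy})+\Phi(Z-e_{xy})-2\Phi(Z).
\end{gathered}
\end{equation}

\subsection{Construction of the metric}
We start from a function which contracts when the difference is large. The first step makes it strictly concave along an edge at each of the remaining points.

\begin{lem}\label{concave}
Let $\rho:\Lambda\to[0,\infty)$ be even, vanish only at $0$, and have finite sublevel sets. Suppose that $\rho\le K_1\|\cdot\|$, and that $\GG\rho\le-\kappa_1\rho$ outside a finite set. Let $K_2>K_1$ and $0<\kappa_2<\kappa_1$. Then there are an even function $\Phi$ with $\rho\le\Phi\le K_2\|\cdot\|$ and a finite set $\cB\subset\Lambda\setminus\{0\}$ such that
\begin{enumerate}
\item $\GG\Phi\le-\kappa_2\Phi$ outside $\cB$;
\item for each $Z\in\cB$ there is an edge $(x_Z,y_Z)$ with $\partial^2_{x_Zy_Z}\Phi(Z)<0$.
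\end{enumerate}
\end{lem}

\begin{proof}
Fix $K_3\in(K_1,K_2)$, let $\theta=\kappa_2/\kappa_1$, and put
$$
g(r)=K_3r+(K_2-K_3)\frac r{1+r},\qquad \psi(r)=r+Br^\theta,
$$
$$
\Phi(Z)=\min\{g(\|Z\|),\psi(\rho(Z))\},\qquad \cB=\{Z\ne0:\ g(\|Z\|)\le\psi(\rho(Z))\}.
$$
Take $B>0$ so large that $\cB$ contains the finitely many $Z$ with $\GG\rho(Z)>-\kappa_1\rho(Z)$. Since $g(\|Z\|)\ge(K_3/K_1)\rho(Z)$ and $\psi(r)/r\to1$ at infinity, $\cB$ is finite. The bounds on $\Phi$ are clear.

Assertion (1) is trivial at $0$. At any other point outside $\cB$, the function $\Phi$ touches $\psi\circ\rho$ from below. As $\psi$ is concave and increasing, with $r\psi'(r)\ge\theta\psi(r)$, we get there
$$
\GG\Phi\le\GG(\psi\circ\rho)\le\psi'(\rho)\,\GG\rho\le-\kappa_1\theta\,\psi(\rho)=-\kappa_2\Phi .
$$

Let $Z\in\cB$ and $r=\|Z\|$. In an optimal matching of $Z^-$ with $Z^+$, let a particle of $Z^-$ at $x$ be matched with a particle at $v$. Since $d$ is a length metric and $G$ is locally finite, some $y\sim x$ satisfies $d(x,v)=d(x,y)+d(y,v)$. With $\ell=d(x,y)$ we have $\|Z-e_{xy}\|\le r-\ell$ and $\|Z+e_{xy}\|\le r+\ell$. The function $g$ is increasing and strictly concave, so
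$$
\partial^2_{xy}\Phi(Z)\le g(r+\ell)+g(r-\ell)-2g(r)<0.\qedhere
$$
\end{proof}

To use (2) we need many common particles at $x_Z$. The weight $U$ below pays for the time during which they are missing.

\begin{prop}\label{assemble}
Let $\Phi$ be as in Lemma \ref{concave}, and let $0<\kappa'<\kappa_2$. There are a finite nonempty set $\Gamma\subset S$ and constants $s,H,\vep>0$ with the following property. Suppose that, for some $N$, a function $U:S_N\to[0,\infty)$ satisfies
\begin{equation}\label{sea}
\LL_NU+\kappa'U\le\vep-H1_{\cA},\qquad \cA:=\Big\{\eta\in S_N:\ \min_{x\in\Gamma}\eta(x)<s\Big\}.
\end{equation}
Then the largest metric $D$ on $S_N$ below the cost
$$
c(\eta,\xi)=\Phi(\eta-\xi)+1_{\eta\ne\xi}\,(U(\eta)+U(\xi))
$$
satisfies $\Ric(\LL_N,D)\ge\kappa'$.
\end{prop}

\begin{proof}
Choose $H>0$ with $\GG\Phi+\kappa_2\Phi\le H$ on $\cB$. Choose an integer $k\ge 1$ with $kJ(x_Z,y_Z)\,\partial^2_{x_Zy_Z}\Phi(Z)\le-H$ for all $Z\in\cB$. Let $\Gamma$ contain all the $x_Z$, and take $s\ge k$ with $s\ge k+Z^+(x_Z)$ for all $Z\in\cB$. Finally let $2\vep=(\kappa_2-\kappa')\min_{Z\ne0}\Phi(Z)$, which is positive.

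Define $\LL_N^\pi$ as follows. If $Z=\eta-\xi\in\cB$ and $\eta\notin\cA$, there are at least $k$ common particles at $x_Z$, and we release $k$ of them along $(x_Z,y_Z)$. At all other pairs we use the basic coupling. By \eqref{release},
$$
\LL_N^\pi[\Phi(\eta-\xi)]\le-\kappa_2\Phi(\eta-\xi)+H1_{\cA}(\eta).
$$
Since $U\ge0$, for $\eta\ne\xi$ we also have
\begin{align*}
\LL^\pi_N[1_{\eta\ne\xi}(U(\eta)+U(\xi))]&\le\LL_NU(\eta)+\LL_NU(\xi)\\
&\le-\kappa'(U(\eta)+U(\xi))+2\vep-H1_{\cA}(\eta).
\end{align*}
Adding the two inequalities gives $\LL_N^\pi c\le-\kappa'c$.

The cost $c$ is bounded away from zero off the diagonal. Hence the infimum of $\sum_ic(\eta_{i-1},\eta_i)$ over finite chains from $\eta$ to $\xi$ defines a metric, and it is $D$. For any such chain, the triangle inequality and Theorem A give
\begin{align*}
W_D(P^N_t(\eta,\cdot),P^N_t(\xi,\cdot))&\le\sum_iT_c(P^N_t(\eta_{i-1},\cdot),P^N_t(\eta_i,\cdot))\\
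&\le e^{-\kappa't}\sum_ic(\eta_{i-1},\eta_i).
\end{align*}
It remains to take the infimum.
\end{proof}

To solve \eqref{sea} we shall use $U_T=H\int_0^Te^{\kappa't}P^N_t1_{\cA}\,dt$. By the backward equation,
\begin{equation}\label{UT}
\LL_NU_T+\kappa'U_T=He^{\kappa'T}P^N_T1_{\cA}-H1_{\cA}.
\end{equation}
The number of particles at $x$ at time $T$ is a sum of independent Bernoulli variables with mean $\eta P_T(x)$. So by Chebyshev's inequality, for any $p>0$,
\begin{equation}\label{cheb}
\min_{x\in\Gamma}\eta P_T(x)\ge Np\ge2s\quad\Longrightarrow\quad P^N_T1_{\cA}(\eta)\le\frac{4|\Gamma|}{Np}.
\end{equation}

\subsection{Proof of Theorem \ref{main}}
Assume (b), and let $f$ be $1$-Lipschitz. Then $F(\eta)=\langle\eta,f\rangle$ is $1$-Lipschitz for $D$, and $P^N_tF(N\delta_x)=NP_tf(x)$. By Theorem A,
\begin{equation}\label{easy}
N|P_tf(x)-P_tf(y)|\le e^{-\kappa't}D(N\delta_x,N\delta_y)\le NKe^{-\kappa't}d(x,y).
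\end{equation}
Duality and the limit $\kappa'\uparrow\kappa$ give (a).

Assume (a). We may suppose $K>1$. Fix $\kappa'<\kappa_2<\kappa_1<\kappa_0<\kappa$.

\smallskip
{\bf Step 1. A smooth contracting norm.} On the space of real measures of mass zero, \eqref{EC} gives $\|ZP_t\|\le Ke^{-\kappa t}\|Z\|$. Since $P_t\to I$ as $t\to0$, and $\kappa_0<\kappa$, the norm
$$
n(Z)=\sup_{t\ge0}e^{\kappa_0t}\|ZP_t\|
$$
satisfies $\|\cdot\|\le n\le K_0\|\cdot\|$ for some $K_0<K$. Write $\|Z\|=\max_{f\in\mathcal F}|\langle Z,f\rangle|$, where $\mathcal F$ is the finite set of extreme $1$-Lipschitz functions vanishing at a fixed vertex. For even $p\ge2$ put
$$
n_p(Z)=\Big(\int_0^\infty\sum_{f\in\mathcal F}\big(e^{\kappa_0t}\langle ZP_t,f\rangle\big)^p\,dt\Big)^{1/p}.
$$
These norms converge pointwise to $n$ as $p\to\infty$, hence uniformly on the unit sphere. So a multiple $\rho$ of one of them satisfies $\|\cdot\|\le\rho\le K_1\|\cdot\|$ with $K_1<K$.

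The function $\rho^p$ is a polynomial. Thus $\rho$ is smooth away from $0$, and its Hessian is $O(1/\|Z\|)$ by homogeneity. From the definition, $\rho(ZP_t)\le e^{-\kappa_0t}\rho(Z)$. Differentiating at $t=0$ gives
$$
\sum_{x,y}Z(x)J(x,y)\,\nabla\rho(Z)\cdot e_{xy}\le-\kappa_0\rho(Z).
$$
The total jump rate of $\GG$ at $Z$ is $O(\|Z\|)$. Taylor's formula therefore gives $\GG\rho\le-\kappa_0\rho+O(1)$ as $\|Z\|\to\infty$. Hence $\GG\rho\le-\kappa_1\rho$ outside a finite subset of $\Lambda$.

\smallskip
{\bf Step 2. The weight.} Apply Lemma \ref{concave} with $K_2\in(K_1,K)$, and let $\Gamma,s,H,\vep$ be given by Proposition \ref{assemble}. Choose $T>0$ so small that
$$
2H\int_0^Te^{\kappa't}dt\le(K-K_2)\min_{x\ne y}d(x,y).
$$
All entries of $P_T$ are positive. By \eqref{UT} and \eqref{cheb}, $U=U_T$ satisfies \eqref{sea} when $N$ is large. The corresponding cost satisfies $d_N\le c\le Kd_N$, and so does $D$. We have $\Ric(\LL_N,D)\ge\kappa'$, and Theorem A provides the coupling generator. \qed

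\section{A variational formula on infinite graphs}

Call a metric \emph{uniformly discrete} if it is bounded away from zero off the diagonal. Define, with $\sup\emptyset=0$,
\begin{align*}
\kappa_W&=\sup\{\kappa>0:\ \eqref{EC}\text{ holds for some }K\text{ and some uniformly discrete }d\},\\
\kappa_{\Ric}&=\sup\{\kappa>0:\ \Ric(\LL_N,D)\ge\kappa\text{ for some }N\\
&\hspace{6.2cm}\text{and some uniformly discrete }D\}.
\end{align*}

\begin{thm}\label{infinite}
Under the standing assumptions alone, $\kappa_{\Ric}=\kappa_W$. If $\LL$ is symmetric on $L^2(\mu)$, both are equal to its spectral gap $\lambda_1$.
\end{thm}

For finite $S$, the common value is the least real part of a nonzero eigenvalue of $-\LL$, since all norms on a finite dimensional space are equivalent.

Write $\|\nu\|_V=\sum_x|\nu(x)|V(x)$, and let $\tau_\Gamma=\inf\{t\ge0:X_t\in\Gamma\}$. We compare both quantities with the supremum $\kappa_E$ of those $\kappa>0$ for which the following holds.

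\smallskip\noindent
$\mathbf{(E_\kappa)}$ \emph{There is a finite set $\Gamma$ such that, for every $x$, $\ee_xe^{\kappa\tau_\Gamma}<\infty$ and $\|P_t(x,\cdot)-\mu\|_1=O(e^{-\kappa t})$.}

\subsection{Lyapunov functions}
The next three lemmas use standard arguments from the theory of geometric ergodicity \cite{MT,Chen}. We give the proofs because the exact rates matter.

\begin{lem}\label{LY}
Suppose that $V\ge1$ satisfies, for all $t$ and $x$,
\begin{equation}\label{VV}
P_tV\le C(e^{-\kappa t}V+1),\qquad\|P_t(x,\cdot)-\mu\|_1\le Ce^{-\kappa t}V(x).
\end{equation}
Let $0<\kappa_0<\kappa$. There are a constant $C'$ and finite sets $\Gamma_t$ such that, for all $t$ and $x$,
\begin{equation}\label{Vnorm}
\|P_t(x,\cdot)-\mu\|_V\le C'e^{-\kappa_0t}V(x),\qquad P_t(V1_{\Gamma_t^c})\le C'e^{-\kappa_0t}V.
\end{equation}
\end{lem}

\begin{proof}
Fatou's lemma gives $\mu(V)\le C$. Fix $T$ with $Ce^{-\kappa T}\le\frac12e^{-\kappa_0T}$, and put $\nu_n=P_{nT}(x,\cdot)-\mu$. Then
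$$
\|\nu_{n+1}\|_V\le\langle|\nu_n|,P_TV\rangle\le\tfrac12e^{-\kappa_0T}\|\nu_n\|_V+C^2e^{-\kappa nT}V(x).
$$
So $e^{\kappa_0nT}\|\nu_n\|_V/V(x)$ is bounded uniformly in $n$ and $x$. Intermediate times are covered by $\|\nu P_t\|_V\le2C\|\nu\|_V$. For the second bound, choose $\Gamma_t$ with $\mu(V1_{\Gamma_t^c})\le e^{-\kappa_0t}$ and increase $C'$ by $1$.
\end{proof}

\begin{lem}\label{toE}
If \eqref{EC} holds for a uniformly discrete metric, then $(E_{\kappa'})$ holds for all $\kappa'\in(0,\kappa)$.
\end{lem}

\begin{proof}
Fix $o\in S$, and let $V=1+d(o,\cdot)$ and $f=V\wedge r$ with $r\ge1$. By the backward equation and \eqref{EC},
$$
\Big|\frac{d}{dt}P_tf(o)\Big|\le Ke^{-\kappa t}\sum_yJ(o,y)d(o,y).
$$
So $P_tf(o)$ is bounded uniformly in $t$ and $r$. Since $P_tf(x)\le P_tf(o)+Ke^{-\kappa t}d(o,x)$, the first half of \eqref{VV} follows as $r\to\infty$. In particular $\mu(V)<\infty$. The second half follows by integrating \eqref{EC} against $\mu(dy)$, because $d$ is uniformly discrete.

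Take $\kappa'<\kappa_1<\kappa_0<\kappa$. For large $T$, \eqref{Vnorm} gives $P_T(V1_{\Gamma_T^c})\le e^{-\kappa_1T}V$. Hence $\pp_x(\tau_{\Gamma_T}>nT)\le e^{-\kappa_1nT}V(x)$, and $\ee_xe^{\kappa'\tau_{\Gamma_T}}<\infty$.
\end{proof}

\begin{lem}\label{fromE}
Under $(E_\kappa)$ there is a function $V\ge1$ with finite sublevel sets which satisfies \eqref{VV} and $\LL V\le-\kappa V+b$ for some constant $b>0$.
\end{lem}

\begin{proof}
Let $\Gamma\subset\Gamma^{(n)}\uparrow S$ be finite sets, and let $\sigma_n$ be the exit time from $\Gamma^{(n)}$. Put
$$
V_0(x)=\ee_xe^{\kappa\tau_\Gamma},\qquad g_n(x)=\ee_x[e^{\kappa\tau_\Gamma};\,\sigma_n<\tau_\Gamma].
$$
Conditioning on the first jump gives $\LL V_0=-\kappa V_0$ outside $\Gamma$, and $\LL g_n=-\kappa g_n$ on $\Gamma^{(n)}\setminus\Gamma$. We have $g_n\le V_0$, with equality outside $\Gamma^{(n)}$. Therefore $\LL g_n\le-\kappa g_n$ everywhere outside $\Gamma$.

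By dominated convergence $g_n\to0$ pointwise. So $V=V_0+\sum_kg_{n_k}$ is finite for a suitable increasing sequence $(n_k)$. Then $V\ge k$ outside $\Gamma^{(n_k)}$, and $\LL V\le-\kappa V$ outside the finite set $\Gamma$. This gives $\LL V\le-\kappa V+b$, and hence $P_tV\le e^{-\kappa t}V+b/\kappa$. Finally, by the strong Markov property,
$$
\|P_t(x,\cdot)-\mu\|_1\le2\pp_x(\tau_\Gamma>t)+C\,\ee_xe^{-\kappa(t-\tau_\Gamma)}\le(2+C)e^{-\kappa t}V_0(x).\qedhere
$$
\end{proof}

\subsection{Proof of Theorem \ref{infinite}}

{\bf Step 1. $\kappa_W=\kappa_E$ and $\kappa_{\Ric}\le\kappa_E$.} Lemma \ref{toE} gives $\kappa_W\le\kappa_E$. Conversely, assume $(E_\kappa)$ and take $V$ from Lemma \ref{fromE}. For the metric $d_V(x,y)=(V(x)+V(y))1_{x\ne y}$, a maximal coupling shows that $W_{d_V}(\nu,\nu')\le\|\nu-\nu'\|_V$. So \eqref{Vnorm} gives \eqref{EC} at every rate below $\kappa$.

If $\Ric(\LL_N,D)\ge\kappa$ with $D$ uniformly discrete, Lemma \ref{toE} gives $(E_{\kappa'})$ for $\LL_N$ for all $\kappa'<\kappa$. This property passes to $\LL$, by starting from $N\delta_x$. Indeed, convergence passes through the functions $\eta\mapsto\langle\eta,f\rangle$. Moreover, when the configuration lies in a given finite subset of $S_N$, every particle lies in a fixed finite subset of $S$.

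\smallskip
{\bf Step 2. A function which contracts for large differences.} To prove $\kappa_E\le\kappa_{\Ric}$, assume $(E_\kappa)$ and take $V,b$ from Lemma \ref{fromE}. Fix $0<\kappa'<\kappa_2<\kappa_1<\kappa_0<\kappa$. Let $\|\cdot\|$ come from the length metric with edge lengths $V(x)+V(y)$, so that $\|Z\|_V\le\|Z\|$ on $\Lambda$.

For configurations $\alpha,\beta$ of equal size, let $(\alpha_t,\beta_t)$ be the process in which all particles move independently. Let $\GG'$ be its generator, and put
$$
h_t(\alpha,\beta)=\ee\|\alpha_t-\beta_t\|_V,\qquad \tilde\rho=h_0+2(b+\kappa_1)\int_0^Te^{\kappa_1t}h_t\,dt,
$$
with $T$ to be chosen. Define $\rho(Z)=\tilde\rho(Z^+,Z^-)$. Since $P_tV\le(1+b/\kappa)V$, we have $\|Z\|_V\le\rho(Z)\le K_1\|Z\|_V$ for some $K_1$. Thus $\rho$ has finite sublevel sets, and it is even.

Adding a particle at the same vertex to both $\alpha$ and $\beta$ adds an independent centred term to $\alpha_t-\beta_t$. By Jensen's inequality this cannot decrease $h_t$. Hence $\rho(\alpha-\beta)\le\tilde\rho(\alpha,\beta)$, and so $\GG\rho(Z)\le\GG'\tilde\rho(Z^+,Z^-)$.

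Next, $h_0(\alpha,\beta)\le\langle\alpha+\beta,V\rangle$, with equality at $(Z^+,Z^-)$. At that point we thus have $\GG'h_0\le bh_0$, and the backward equation gives
\begin{equation}\label{drift}
\GG\rho(Z)\le-\kappa_1\rho(Z)+2(b+\kappa_1)\Big(e^{\kappa_1T}h_T(Z^+,Z^-)-\tfrac12\|Z\|_V\Big).
\end{equation}

Let $Y=\alpha_T-\beta_T$, started from $(Z^+,Z^-)$. Then $\ee Y=ZP_T$. For $z\in\Gamma_T$, independence gives $\ee|Y(z)-\ee Y(z)|\le\|Z\|_1^{1/2}$. For other $z$ we use the bound $2\sum_x|Z(x)|P_T(x,z)$. By \eqref{Vnorm},
$$
h_T(Z^+,Z^-)\le3C'e^{-\kappa_0T}\|Z\|_V+\|Z\|_V^{1/2}\sum_{z\in\Gamma_T}V(z).
$$
Fix $T$ with $3C'e^{(\kappa_1-\kappa_0)T}\le1/4$. Then \eqref{drift} gives $\GG\rho\le-\kappa_1\rho$ outside a finite set.

\smallskip
{\bf Step 3. The weight.} Apply Lemma \ref{concave} and Proposition \ref{assemble}, which provide new data $\Gamma,s,H,\vep$. Put $p=\frac12\min_\Gamma\mu$ and $a=\vep/(2b)$, and consider
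$$
U(\eta)=U_{T'}(\eta)+a\langle\eta,V\rangle/N .
$$
By \eqref{VV}, $\eta P_{T'}(x)\ge2Np-Ce^{-\kappa T'}\langle\eta,V\rangle$ for $x\in\Gamma$. Suppose that $Np\ge2s$. Either $Ce^{-\kappa T'}\langle\eta,V\rangle\le Np$ and \eqref{cheb} applies, or the last term below exceeds $1$. In both cases
$$
P^N_{T'}1_{\cA}(\eta)\le\frac{4|\Gamma|}{Np}+\frac{Ce^{-\kappa T'}\langle\eta,V\rangle}{Np}.
$$
Together with \eqref{UT}, this bounds $\LL_NU+\kappa'U+H1_{\cA}$ by
$$
\frac\vep2+\frac{4|\Gamma|He^{\kappa'T'}}{Np}+\Big(\frac{HC}pe^{(\kappa'-\kappa)T'}-a(\kappa-\kappa')\Big)\frac{\langle\eta,V\rangle}N .
$$
Choose $T'$ to make the bracket negative, and then $N$ large. We obtain \eqref{sea}. The resulting metric satisfies $D(\eta,\xi)\ge\|\eta-\xi\|_V$ and $\Ric(\LL_N,D)\ge\kappa'$. Hence $\kappa_{\Ric}\ge\kappa_E$.

\smallskip
{\bf Step 4. The symmetric case.} Let $u_x=1_{\{x\}}/\mu(x)-1$. Suppose that $0<\kappa<\lambda_1$. Then
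$$
\|P_t(x,\cdot)-\mu\|_1\le\|P_tu_x\|_{L^2(\mu)}\le\mu(x)^{-1/2}e^{-\lambda_1t}.
$$
The operator $1_{\Gamma^c}P_11_{\Gamma^c}$ has norm at most $\gamma=e^{-\lambda_1}+\mu(\Gamma^c)$ on $L^2(\mu)$. So $\pp_x(\tau_\Gamma>n)\le\mu(x)^{-1/2}\gamma^n$. For a large finite $\Gamma$ we have $\gamma<e^{-\kappa}$, and $(E_\kappa)$ follows.

Conversely, $(E_\kappa)$ gives
$$
\|P_tu_x\|^2_{L^2(\mu)}=P_{2t}(x,x)/\mu(x)-1=O(e^{-2\kappa t}).
$$
So the spectral measure of $u_x$ for $-\LL$ is carried by $[\kappa,\infty)$. The $u_x$ span a dense subspace of the centred functions, whence $\lambda_1\ge\kappa$. \qed

\section{Diffusions on compact manifolds}

Let $M$ be a compact connected Riemannian manifold without boundary, with distance $d$. Let $\LL=\Delta+b$ for a smooth vector field $b$. The space $M_N$ of configurations, the distance $d_N$ and the semigroup $P^N_t$ are defined as before. The notation $\Ric(\LL_N,D)\ge\kappa$ again means \eqref{EC} for $P^N_t$ and $D$, with prefactor $1$.

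\begin{thm}\label{diffusion}
Let $K\ge1$ and $\kappa>0$. The estimate \eqref{EC} holds on $M$ if and only if, for every $\kappa'\in(0,\kappa)$, there are $N\ge1$ and a metric $D$ on $M_N$ such that
$$
d_N\le D\le Kd_N,\qquad\Ric(\LL_N,D)\ge\kappa'.
$$
\end{thm}

\subsection{Coupling by reflection}
Fix $R>0$ such that $\Ric_M-\nabla b\ge-R$. The same bound holds for the product diffusion on $M^m$, for every $m$. Let $\varrho$ be the Riemannian distance of $M^m$, so that $\varrho(a,a')^2=\sum_id(a_i,a_i')^2$. Let $r_t$ solve $dr_t=2\sqrt2\,dB_t+Rr_t\,dt$, with absorption at $0$. We use the following consequence of the Kendall--Cranston coupling \cite{Ken,Cra}; see \cite[Section 2.3]{Wang} and \cite{KS}.

\smallskip\noindent
{\bf (KC)} \emph{For $a,a'\in M^m$ and $t\ge0$, the laws at time $t$ of the product diffusions started at $a$ and $a'$ have a coupling $(A,A')$ such that $\varrho(A,A')$ is stochastically dominated by $r_t$, where $r_0=\varrho(a,a')$.}
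\smallskip

Put $\varphi_t(r)=\pp_r(r_t>0)$, so that $\varphi_0(r)=1_{r>0}$. This function is nondecreasing in $r$. The process $e^{-Rt}r_t$ is an absorbed Brownian motion with a deterministic time change. Hence
\begin{equation}\label{oned}
\ee_rr_t=e^{Rt}r,\qquad\ee_r\varphi_t(r_h)=\varphi_{t+h}(r),\qquad\varphi_t(r)\le p_tr,
\end{equation}
where $p_t<\infty$ for $t>0$. It is essential that $p_t$ does not depend on $m$.

\subsection{Proof of Theorem \ref{diffusion}}
Sufficiency follows from \eqref{easy}. For necessity we may suppose $K>1$. Fix $\kappa_1\in(\kappa',\kappa)$. By (KC), $W_d(P_t(x,\cdot),P_t(y,\cdot))\le e^{Rt}d(x,y)$. Using this for small $t$, we see that \eqref{EC} holds with rate $\kappa_1$ and a prefactor $K_0\in[1,K)$. Choose positive dyadic rationals $T$ and $t_1$ with
\begin{equation}\label{times}
Ke^{-(\kappa_1-\kappa')T}\le1,\qquad K_0e^{3(R+\kappa')t_1}<K.
\end{equation}
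Let $h=2^{-j}$ divide $T$ and $t_1$. Define $D_0=d_N$ and
$$
D_{n+1}(\eta,\xi)=\max\big\{d_N(\eta,\xi),\ e^{\kappa'h}W_{D_n}(P^N_h(\eta,\cdot),P^N_h(\xi,\cdot))\big\}.
$$
These metrics increase with $n$. They are continuous, since $D_n\le e^{(R+\kappa')nh}d_N$. We shall find $N$, independent of $h$, such that
\begin{equation}\label{claim}
D_n\le Kd_N\quad\Longrightarrow\quad D_{n+(T+3t_1)/h}\le Kd_N.
\end{equation}

We use the following comparison four times. Suppose that pairs of configurations are described by states $\zeta$, and that functions $c_t(\zeta)$, $t\in h\nn$, satisfy $c_0\ge D_l$ and $c_t\ge d_N$. Suppose also that for each $\zeta$ and $t$ there is a random state $\zeta'$ which couples the two transitions $P^N_h$ and satisfies
\begin{equation}\label{step}
e^{\kappa'h}\,\ee c_t(\zeta')\le c_{t+h}(\zeta).
\end{equation}
Then $D_{l+t/h}\le c_t$, by induction on $t$. In every application, the common part $\sigma$ of the two configurations makes the same move in both, independently of everything else.

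Assume $D_n\le Kd_N$, and write $D^{(t)}=D_{n+t/h}$.

\smallskip
{\bf Step 1. Law of large numbers.} Let $\eta=\sigma+\alpha$ and $\xi=\sigma+\beta$, where $\alpha$ and $\beta$ have $q$ particles each. Let these $2q$ particles move independently, and put $Y_t=\alpha_t-\beta_t$. The comparison applies to
$$
c_t=\ee\max\Big\{\max_{u\in h\nn,\,u<t}e^{\kappa'u}\|Y_u\|,\ Ke^{\kappa't}\|Y_t\|\Big\},
$$
by the Markov property. Since $\|Y_0P_u\|\le K_0e^{-\kappa_1u}\|Y_0\|$, \eqref{times} gives
$$
D^{(T)}(\eta,\xi)\le K_0\|Y_0\|+Ke^{\kappa'T}\,\ee\sup_{u\le T}\|Y_u-Y_0P_u\|.
$$

Given $\delta>0$, choose finitely many smooth functions $f_i$ which approximate, uniformly within $\delta$, all $1$-Lipschitz functions vanishing at a fixed point. Then
$$
\|Y_u-Y_0P_u\|\le4q\delta+\sum_i|\langle Y_u-Y_0P_u,f_i\rangle|.
$$
By It\^o's formula, $\langle Y_u-Y_0P_u,f_i\rangle$ is the sum of a martingale with bracket $O(q)$ and of $\int_0^u\langle Y_v-Y_0P_v,\LL f_i\rangle dv$. The integrand is centred, with variance $O(q)$. By Doob's inequality, the expected supremum over $u\le T$ is $O(\sqrt q)$.

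So for each $\vep>0$ there is $C_\vep$, independent of $N,h,n$, such that
\begin{equation}\label{S1}
D^{(T)}(\eta,\xi)\le K_0\,d_N(\eta,\xi)+\vep q+C_\vep1_{q>0}.
\end{equation}

\smallskip
{\bf Step 2. Separate reflections.} Let $m<N$, and let
$$
\eta=\sigma+\sum_{i=1}^m\delta_{a_i},\qquad\xi=\sigma+\sum_{i=1}^m\delta_{a_i'},\qquad \ell_i=d(a_i,a_i').
$$
Consider
$$
c_t=e^{\kappa't}\Big[K_0e^{Rt}\sum_i\ell_i+\vep\sum_i\varphi_t(\ell_i)+C_\vep1_{a\ne a'}\Big].
$$
Applying \eqref{S1} with the pairs $a_i=a_i'$ included in $\sigma$, we get $c_0\ge D^{(T)}$. Couple the $m$ pairs independently by (KC) on $M$. Then \eqref{oned} gives \eqref{step}. Since $\sum_i\ell_i\le\sqrt m\,\varrho(a,a')$, we obtain
$$
D^{(T+t_1)}(\eta,\xi)\le K_1\sqrt m\,\varrho(a,a')+C_11_{a\ne a'},
$$
where $K_1=e^{\kappa't_1}(K_0e^{Rt_1}+\vep p_{t_1})$ and $C_1=e^{\kappa't_1}C_\vep$.

\smallskip
{\bf Step 3. One reflection in $M^m$.} For the same states, use (KC) on $M^m$ and
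$$
c_t=e^{\kappa't}\big[K_1e^{Rt}\sqrt m\,\varrho(a,a')+C_1\varphi_t(\varrho(a,a'))\big].
$$
This gives
\begin{equation}\label{S3}
D^{(T+2t_1)}(\eta,\xi)\le K_2\sqrt m\,\varrho(a,a'),\qquad K_2=e^{\kappa't_1}\Big(K_1e^{Rt_1}+\frac{C_1p_{t_1}}{\sqrt m}\Big).
\end{equation}

\smallskip
{\bf Step 4. Sharing one discrepancy among $m$ particles.} Let $\eta=\sigma+\delta_x$ and $\xi=\sigma+\delta_y$. Let $\omega(\sigma)$ be the least radius for which every closed ball contains at least $m$ particles of $\sigma$. This is a bounded continuous function on $M_{N-1}$.

Cut a minimizing geodesic from $x$ to $y$ into $m$ equal pieces. Choose distinct particles $z_1,\dots,z_{m-1}$ of $\sigma$, each within $\omega(\sigma)$ of the corresponding interior cut point. Then $(\eta,\xi)$ has a representation as in Step 2, with
$$
a=(x,z_1,\dots,z_{m-1}),\qquad a'=(z_1,\dots,z_{m-1},y).
$$
Here $\ell_i\le d(x,y)/m+2\omega(\sigma)$, so $\sqrt m\,\varrho(a,a')\le d(x,y)+2m\,\omega(\sigma)$. By \eqref{S3}, the functions
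$$
c_t=K_2e^{\kappa't}\big[e^{Rt}d(x,y)+2m\,P^{N-1}_t\omega(\sigma)\,\varphi_t(d(x,y))\big]
$$
satisfy $c_0\ge D^{(T+2t_1)}$. They satisfy \eqref{step} when $x$ and $y$ are coupled by (KC). Hence $D^{(T+3t_1)}(\eta,\xi)\le K_3\,d(x,y)$, where
$$
K_3=K_2e^{\kappa't_1}\Big(e^{Rt_1}+2m\,p_{t_1}\sup_\sigma P^{N-1}_{t_1}\omega(\sigma)\Big).
$$

The transition density at time $t_1$ is bounded below. Covering $M$ by finitely many small balls, we see that the last supremum tends to $0$ as $N\to\infty$ with $m$ fixed. In view of \eqref{times}, we can choose $\vep$ small, then $m$ large, then $N$ large, so that $K_3\le K$. Moving the particles one at a time along an optimal matching proves \eqref{claim}.

\smallskip
{\bf Step 5. Passage to the limit.} By \eqref{claim} and monotonicity, $D_n\le Kd_N$ for all $n$. The metrics between $d_N$ and $Kd_N$ form a compact subset of $C(M_N^2)$. So $D_n$ converges uniformly to such a metric $D^h$, and
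$$
W_{D^h}(P^N_t(\eta,\cdot),P^N_t(\xi,\cdot))\le e^{-\kappa't}D^h(\eta,\xi)
$$
for $t=h$, hence for all $t\in h\nn$. Let $D$ be a uniform limit of $D^h$ along a sequence $h\to0$. It satisfies the same inequality for all dyadic $t$, and by continuity for all $t$. \qed

\begin{cor}
If $b$ is a gradient, the spectral gap $\lambda_1$ of $\LL$ is the supremum of those $\kappa$ for which $\Ric(\LL_N,D)\ge\kappa$ for some $N$ and some metric $D$ bi-Lipschitz equivalent to $d_N$.
\end{cor}

\begin{proof}
The operator $P_1$ maps $L^2(\mu)$ boundedly into Lipschitz functions. Together with the bound $e^{Rt}$ for $t\le1$, this gives \eqref{EC} with $\kappa=\lambda_1$ and some $K$. So Theorem \ref{diffusion} applies. Conversely, if $f$ is an eigenfunction for $\lambda_1$, then $F(\eta)=\langle\eta,f\rangle$ is nonconstant and $D$-Lipschitz, and $P^N_tF=e^{-\lambda_1t}F$. This forces $\kappa\le\lambda_1$.
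\end{proof}

\begin{rmk}
Theorem \ref{diffusion} is a statement about the semigroup. We do not construct a coupling operator for diffusions, which is the question raised after Theorem 2.1 in \cite{CLW}. Nor do we give an upper bound for $N$ in any of our theorems.
\end{rmk}

\section{Sharpness}

One would like Theorem \ref{main} to hold with $\kappa'=\kappa$, with bounded $N$, for every metric, and on every graph. Each of these four statements is false.

\subsection{The rate need not be attained}
\begin{example}[Biased triangle]
On $\zz/3\zz$ let $J(x,x+1)=2$ and $J(x,x-1)=1$. The nonzero eigenvalues of $\LL$ are $(-9\pm i\sqrt3)/2$. So \eqref{EC} holds with $\kappa=9/2$ and some $K$. \emph{There are no $N$ and $D$ with $\Ric(\LL_N,D)\ge9/2$.}

Suppose otherwise. Let $\LL f=\frac12(-9+i\sqrt3)f$ with $f\neq0$, and put $F(\eta,\xi)=\langle\eta-\xi,f\rangle$. Let $(\eta,\xi)$ realize the maximum $A>0$ of $|F|/D$. For an optimal coupling at time $t$,
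$$
|\ee F(\eta_t,\xi_t)|\le\ee|F(\eta_t,\xi_t)|\le Ae^{-9t/2}D(\eta,\xi)=|\ee F(\eta_t,\xi_t)|.
$$
Equality forces $F$ to take a nonzero value with argument $\arg F(\eta,\xi)+\sqrt3\,t/2$. This holds for every $t$, which is impossible because $F$ has a finite range.
\end{example}

\subsection{Many particles may be needed}
\begin{example}[Projective planes]\label{plane}
Let $G_q$ be the incidence graph of a projective plane of order $q$. It has $2(q^2+q+1)$ vertices and is $(q+1)$-regular. Two distinct vertices have at most one common neighbour. With $J=1/(q+1)$ on edges, the spectral gap is $\lambda_1=1-\sqrt q/(q+1)\ge1/2$. \emph{If $\Ric(\LL_N,D)\ge\kappa$, then $\kappa\le3N^2/(q+1)$.}

Take a coupling generator with $\LL_N^\pi D\le-\kappa D$. Let $(\eta,\xi)$ minimize $D$ among pairs with disjoint supports. A jump can make the supports meet in three ways:
\begin{itemize}
\item a particle of $\eta$ lands on the support of $\xi$;
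\item a particle of $\xi$ lands on the support of $\eta$;
\item one particle of each lands on a common neighbour.
\end{itemize}
Each has rate at most $N^2/(q+1)$, and no other jump decreases $D$. So $\LL_N^\pi D\ge-3N^2D/(q+1)$ at $(\eta,\xi)$, which proves the assertion. Reaching even half of the spectral gap therefore requires $N$ to be at least of order $|S|^{1/4}$.
\end{example}

\subsection{The metric must be a length metric}
\begin{example}[Hexagon]
On $\zz/6\zz$ let $J(x,x\pm1)=1/2$. Let $d(x,x+3)=1$, and let all other nonzero distances be $2$. The spectral gap is $1/2$, so Cauchy--Schwarz gives
$$
\tfrac12\|P_t(x,\cdot)-P_t(y,\cdot)\|_1\le\sqrt3\,e^{-t/2}.
$$
Call $Z$ antisymmetric if $Z(\cdot+3)=-Z$. For $y=x+3$ the difference of the two laws is antisymmetric, so it can be transported between antipodal points. Hence \eqref{EC} holds with $K=\sqrt3$ and $\kappa=1/2$. \emph{No metric $D$ with $d_N\le D\le\sqrt3\,d_N$ has positive curvature for $\LL_N$.}

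Let $\mathcal O$ be the set of pairs for which $Z=\eta-\xi$ is antisymmetric and $Z(0)+Z(1)+Z(2)$ is odd. It contains pairs with $Z=\delta_0-\delta_3$, so $\min_{\mathcal O}D\le\sqrt3$.

A jump of any coupling adds $e-e'$ to $Z$, where each of $e,e'$ is an edge dipole or zero. If the new difference is antisymmetric, then $e$ and $e'$ have the same projection to $\zz/3\zz$. They are then equal or antipodal, and the new pair is still in $\mathcal O$. If the new difference is not antisymmetric, then $D\ge d_N\ge2$ at the new pair. Thus $\LL_N^\pi D\ge0$ at a minimizer of $D$ on $\mathcal O$, for every coupling generator. Theorem A concludes.
\end{example}

\subsection{The graph must be finite}
\begin{example}[Projective plane and $M/M/\infty$ queue]
On $G_q\times\nn$, let the first coordinate move as in Example \ref{plane}. Let the second, which we call the height, move independently with birth rate $1$ and death rate $n$ at height $n$. The height process has curvature $1$ \cite[Corollary on birth-death processes, Section 2]{CLW}. So \eqref{EC} holds for the graph metric, with $\kappa=1/2$ and some $K$. \emph{If $d_N\le D\le K'd_N$ for some $K'$ and $\Ric(\LL_N,D)\ge\kappa'$, then $\kappa'\le3/(q+1)$, whatever $N$ is.}

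Take $u\sim v$ in $G_q$, and run the coupling given by Theorem A from
$$
\eta=\delta_{(u,0)}+(N-1)\delta_{(u,n)},\qquad\xi=\delta_{(v,0)}+(N-1)\delta_{(u,n)}.
$$
Since $e^{\kappa't}D(\eta_t,\xi_t)$ is a supermartingale, $\pp(\eta_t\ne\xi_t)\le K'e^{-\kappa't}$.

For $\ell<n$, let $\tau$ be the first time at which one of the two systems does not have exactly one particle of height at most $\ell$. Before $\tau$, the first coordinates of the two low particles meet at rate at most $3/(q+1)$, as in Example \ref{plane}. Hence
$$
e^{-3t/(q+1)}-\pp(\tau\le t)\le K'e^{-\kappa't}.
$$
For fixed $t$, $\pp(\tau\le t)\to0$ when first $n\to\infty$ and then $\ell\to\infty$. Letting $t\to\infty$ proves the assertion.

For $q\ge7$, statement (b) of Theorem \ref{main} therefore fails, while (a) holds. So the metrics in Theorem \ref{infinite} cannot in general be taken equivalent to $d_N$.
\end{example}

\end{document}
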